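\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,array}

\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{definition}[example]{Definition}

\def\<{\langle}
\def\>{\rangle}
\def\SG{{\mathfrak S}}
\def\Ht{\widetilde H}
\def\VV{{\mathcal V}}
\def\Des{\operatorname{Des}}
\def\GC{\operatorname{GC}}
\def\WC{\operatorname{WC}}

\title[Genocchi numbers and a two-parameter Matrix Ansatz]%
{Genocchi numbers, the exclusion process\\
and a two-parameter Matrix Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the derivation $\partial/\partial p_1$ and Macdonald's operator
solve, at $t=0$, the Matrix Ansatz of the open exclusion process with one or
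two species and unit boundary rates. For generic $t$, they attach to each state
a polynomial symmetric in $q$ and $t$. It deforms the number of permutations
with a given Genocchi composition, becomes a Tutte polynomial at $t=1$, and
factors at $t=1/q$. The partition function is the Hilbert series occurring in
the Theta conjecture, for which we obtain closed generating functions at $t=1$
and at $q=t=1$.
\end{abstract}

\keywords{Genocchi numbers, exclusion process, Macdonald polynomials, spanning
trees}
\subjclass[2020]{05E05; 05A15; 05C31; 60J27}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Hivert, Novelli, Tevlin and Thibon~\cite{HNTT} expanded the noncommutative
ribbon functions on the two bases of Tevlin by means of two statistics: the
Genocchi composition of a permutation, and the W-composition of a packed word.
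Novelli, Thibon and Williams~\cite{NTW} then introduced a parameter $q$ of
Hall--Littlewood type. The resulting $q$-enumeration of permutations by
Genocchi composition is the steady state of the partially asymmetric exclusion
process (see also~\cite{CW}).

A Hall--Littlewood parameter is usually one half of a symmetric pair $(q,t)$.
Here we supply the other half. To each state $w$ of the process, with one or two
species of particles, we attach a polynomial $H_w(q,t)=H_w(t,q)$ and a graph
$G_w$. Theorem~\ref{main} states that $H_w$ is the stationary weight of $w$ at
$t=0$, the Tutte polynomial $T_{G_w}(1,q)$ at $t=1$, and a product of
$q$-integers at $t=1/q$. It also states that the particle--hole symmetry
survives for all $t$, and that the partition function is the Hilbert series of
the function $\Theta_{e_l}\Theta_{e_k}\nabla e_{r+1}$ of~\cite{DIV}. Thus one
family contains the generalized Genocchi numbers, the Hilbert series of diagonal
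harmonics, and the numbers of spanning trees of Ferrers and threshold graphs.
As an application, we obtain a functional equation for the dimensions
$1,5,45,597,\dots$ predicted in~\cite{DIV} for the coinvariants of $\SG_n$ in
two commuting and two anticommuting sets of variables
(Corollary~\ref{cayley}).

Two subfamilies have been studied before, in another language. For states
without holes, $H_w$ is the $(q,t)$-Ehrhart function of a threshold graph, whose
three specializations are due to Liu, M\'esz\'aros and Morales~\cite{LMM}. For
states without heavy particles, it is one of the Tesler functions of
Wilson~\cite{Wil}. Both extend a formula of Haglund~\cite{Hag}. The states
having both holes and heavy particles, which include all nontrivial states of
the ordinary process, belong to neither. For the partition function, the case
$t=0$ was described in~\cite{INV} (compare~\cite{CN}), and a relation between
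Theta operators and trees was found in~\cite{DILRV}.

Two things are not claimed. We do not assert that the coefficients of $H_w$ are
nonnegative, and we have no Markov chain with local moves for $t\neq0$.

{\footnotesize {\it Notations.} We write $M=(1-q)(1-t)$,
$[k]_{q,t}=(q^k-t^k)/(q-t)$ and $[k]=[k]_{q,1}$. Brackets following a symmetric
function denote plethystic substitution, and $[z^k]f$ is the coefficient of
$z^k$ in $f$. The descent set of a composition $I$ is $\Des(I)$.\par}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

\subsection{Two composition-valued statistics}

For $\sigma\in\SG_n$, the \emph{Genocchi composition} $\GC(\sigma)$ is the
composition of $n$ with descent set
$\{\sigma_j-1\,|\,\sigma_j>\sigma_{j+1}\}$. A word is \emph{packed} if its set
of letters is $\{1,\dots,r\}$ for some $r$. The partial sums of the composition
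$\WC(u)$ are the positions of the last occurrences of the letters of the packed
word $u$.

Let $g_I$ be the number of permutations with $\GC(\sigma)=I$, and $k_I$ the
number of packed words with $\WC(u)=I$. By~\cite{HNTT}, the sum of all ribbons
of degree $n$ is equal to $\sum_Ig_IL_I=\sum_Ik_I\Psi_I$, where Tevlin's bases
are related by $L_I=\sum_{\Des(J)\supseteq\Des(I)}\Psi_J$. Hence
\begin{equation}
\label{gk}
k_J=\sum_{\Des(I)\subseteq\Des(J)}g_I .
\end{equation}
The $g_{(2^n1)}=3,17,155,\dots$ are Genocchi numbers.

\subsection{The exclusion process}

A \emph{state} on $N$ sites is a word of length $N$ in the letters $D$ (heavy
particle), $A$ (light particle) and $E$ (hole). The moves $DE\to ED$,
$DA\to AD$, $AE\to EA$ on adjacent sites have rate $1$, and the reverse moves
have rate $q>0$. An initial $E$ becomes $D$, and a final $D$ becomes $E$, at
rate $1$. The number of letters $A$ is conserved, and the ordinary process is
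the case where there is none.

The \emph{Matrix Ansatz}~\cite{DEHP,Uch} is the following statement. If three
operators, a vector $V$ and a linear form $W$ satisfy
\begin{equation}
\label{ansatz}
\begin{split}
DE=qED+D+E,\quad DA&=qAD+A,\quad AE=qEA+A,\\
\<W|E=\<W|,&\quad D|V\>=|V\>,
\end{split}
\end{equation}
then $w\mapsto\<W|w|V\>$ is a stationary measure.

\subsection{Macdonald polynomials}

Let $Sym$ be the algebra of symmetric functions of an alphabet $X$ over
${\mathbb Q}(q,t)$, completed for the grading. Define operators $\VV_k$ by
\begin{equation}
\label{vertex}
\sum_{k\in\mathbb Z}z^k\,\VV_kf=f[X+M/z]\,\sum_{j\ge0}(-z)^je_j .
\end{equation}
The cell $(i,j)$ of a partition, with $i,j\ge0$, has weight $q^it^j$. We write
$B_\mu$ and $T_\mu$ for the sum and the product of the weights of the cells of
$\mu$, and $\Pi_\mu$ for the product of the $1-q^it^j$ over its cells other than
$(0,0)$. If $\mu$ is obtained from $\nu$ by adding a cell, we write
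$\nu\to\mu$ and denote by $\chi_{\mu\nu}$ the weight of this cell.

We need the following classical properties of the modified Macdonald basis
$\Ht_\mu$ (see~\cite{GH,GHT}). There are nonzero scalars $\kappa_\mu$ such that
\begin{gather}
\label{eigen}
\VV_0\Ht_\mu=(1-MB_\mu)\Ht_\mu,\\
\label{pieri}
\frac{\partial\Ht_\mu}{\partial p_1}=\sum_{\nu\to\mu}c_{\mu\nu}\Ht_\nu,\qquad
\frac{e_1}{M}\Ht_\nu=\sum_{\mu:\,\nu\to\mu}d_{\mu\nu}\Ht_\mu,\qquad
c_{\mu\nu}\kappa_\nu=d_{\mu\nu}\kappa_\mu,\\
\label{en}
e_n[X/M]=\sum_{\mu\vdash n}\frac{\Ht_\mu}{\kappa_\mu},\qquad
e_n=\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu}{\kappa_\mu}\Ht_\mu\quad(n\ge1).
\end{gather}

On series without constant term, let $\Pi$, $\nabla$ and $\Delta'_{e_r}$ be the
operators multiplying $\Ht_\mu$ by $\Pi_\mu$, $T_\mu$ and $e_r[B_\mu-1]$, and let
$\Theta_{e_k}f=\Pi(e_k[X/M]\,\Pi^{-1}f)$. It is proved in~\cite{DIV} that
\begin{equation}
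\label{div}
\Theta_{e_k}\nabla e_{r+1}=\Delta'_{e_r}e_{k+r+1}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A two-parameter weight on the states}

\begin{definition}
Let the three letters act on $Sym$ by
\begin{equation}
D=\frac{\partial}{\partial p_1},\qquad E=\frac{1-\VV_0}{M},\qquad A=DE-ED.
\end{equation}
Let $V=\sum_{n\ge0}e_n$, and let $W$ extract the coefficient of $e_1$. The
\textbf{weight} of a state $w$ is
\begin{equation}
H_w(q,t)=\<W|w|V\>.
\end{equation}
\end{definition}

Thus $E\Ht_\mu=B_\mu\Ht_\mu$. Since $DV=V$ and $Ee_1=e_1$, the two boundary
relations of~(\ref{ansatz}) hold for all $q$ and $t$.

Given $w=w_1\cdots w_N$, set $w_0=D$ and $w_{N+1}=E$. An index $i\in[0,N+1]$ is
a \emph{source} if $w_i\neq E$, and a \emph{target} if $w_i\neq D$, so that a
letter $A$ is both. The graph $G_w$ has vertex set $[0,N+1]$, and an edge $ij$
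whenever $i<j$, $i$ is a source and $j$ is a target. It is connected. It is a
Ferrers graph if $w$ has no $A$, a threshold graph if $w$ has no $D$ or no $E$,
and a complete graph if $w=A^N$. Let $d_i$ be the degree of $i$ in $G_w$,
increased by $1$ if $w_i=A$.

\begin{theorem}
\label{main}
The weight $H_w$ belongs to ${\mathbb Z}[q,t]$ and is symmetric in $q$ and $t$.
Moreover:
\begin{itemize}
\item[(i)] Among the states with a given number of letters $A$, the stationary
probability of $w$ is proportional to $H_w(q,0)$.
\item[(ii)] $H_w(q,1)=T_{G_w}(1,q)$, where $T_G$ is the Tutte polynomial of $G$.
\item[(iii)] $H_w(q,1/q)=\prod_{i=1}^Nq^{-(d_i-1)/2}[d_i]$.
\item[(iv)] $H_{\overline w}=H_w$, where $\overline w$ is obtained by reversing
$w$ and exchanging $D$ with $E$.
\item[(v)] The sum of the $H_w$ over the states with $k$ letters $D$, $l$ letters
$E$ and $r$ letters $A$ is the Hall scalar product
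$\<\Theta_{e_l}\Theta_{e_k}\nabla e_{r+1},\,p_1^{k+l+r+1}\>$.
\end{itemize}
\end{theorem}

The first assertion follows from Proposition~\ref{flows} below. Parts (i)--(iii)
are proved in Section~\ref{spec}, and parts (iv)--(v) in Section~\ref{walks}.

\subsection{The action on Cauchy kernels}

For a finite alphabet $Z=z_1+\dots+z_m$, set $v(Z)=\sum_{n\ge0}e_n[XZ]$, so that
$V=v(1)$. Let
\begin{equation}
\label{omega}
\omega(x)=\frac{(1-x)(1-qtx)}{(1-qx)(1-tx)}=1-M\sum_{k\ge1}[k]_{q,t}\,x^k,
\end{equation}
and
\begin{equation}
K(Z;z)=\frac1M\Big(1-\prod_{i=1}^m\omega(z_i/z)\Big).
\end{equation}
This is a power series in $1/z$ with polynomial coefficients.

\begin{lemma}
\label{kernel}
One has $Dv(Z)=(z_1+\dots+z_m)\,v(Z)$, and
\begin{equation}
Ev(Z)=[z^0]\,K(Z;z)\,v(Z+z),\qquad Av(Z)=[z^0]\,zK(Z;z)\,v(Z+z).
\end{equation}
\end{lemma}

\begin{proof}
The first formula follows from
$\log v(Z)=\sum_k(-1)^{k-1}p_k[X]p_k[Z]/k$. Next,
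$\omega(x)=\sum_k(-x)^ke_k[M]$, so that the substitution $X\mapsto X+M/z$
multiplies $v(Z)$ by $\prod_i\omega(-z_i/z)$. Changing the sign of $z$
in~(\ref{vertex}), we get
\[
\VV_0v(Z)=[z^0]\prod_i\omega(z_i/z)\,v(Z+z).
\]
Since $v(Z)=[z^0]\,v(Z+z)$, this gives the formula for $E$. The formula for $A$
results from the other two.
\end{proof}

The identity $e_k[M]=(-1)^{k-1}M[k]_{q,t}$, for $k\ge1$, also shows that $E$
preserves the symmetric functions with coefficients in ${\mathbb Z}[q,t]$. The
three operators, and the lemma, can therefore be specialized at any $q$ and $t$.

\subsection{A sum over flows}

A \emph{flow} of $w$ is a family of nonnegative integers $f_{ij}$, indexed by the
pairs $0\le i<j\le N+1$ in which $j$ is a target, such that for every $i\le N$,
\begin{equation}
\label{conserv}
\sum_{j>i}f_{ij}=\varepsilon_i+\sum_{h<i}f_{hi}>0 .
\end{equation}
Here $\varepsilon_i$ is $1$ if $i$ is a source and $0$ otherwise. Let $s(f)$ be
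the number of nonzero $f_{ij}$.

\begin{proposition}
\label{flows}
One has
\begin{equation}
\label{eqflows}
H_w=\sum_f(-M)^{s(f)-N-1}\prod_{f_{ij}>0}[f_{ij}]_{q,t},
\end{equation}
the sum being over the flows of $w$. In particular, $H_w>0$ when
$q\ge1\ge t\ge0$.
\end{proposition}

\begin{proof}
Set $z_{N+1}=1$, and let $Z_i$ be the alphabet of the $z_j$ for the targets
$j>i$. Apply $w_N,\dots,w_1$ in turn to $V$ by Lemma~\ref{kernel}, and then apply
$W$. A target $i\le N$ introduces the variable $z_i$ and the factor
$z_i^{\varepsilon_i}K(Z_i;z_i)$. Any other $i$, including $i=0$, introduces the
factor $p_1[Z_i]=[z_i^0]\,z_iK(Z_i;z_i)$. Hence
\[
H_w=[z_0^0\cdots z_N^0]\prod_{i=0}^Nz_i^{\varepsilon_i}K(Z_i;z_i).
\]
By~(\ref{omega}), $K(Z_i;z_i)$ is a sum over the nonzero vectors $(f_{ij})_j$. A
vector with $s$ nonzero entries contributes
$(-M)^{s-1}\prod_{f_{ij}>0}[f_{ij}]_{q,t}(z_j/z_i)^{f_{ij}}$. The vanishing of the
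exponent of $z_i$ is~(\ref{conserv}).

Finally, all terms are nonnegative when $q\ge1\ge t\ge0$, and the flow in which
each vertex sends everything to the next target gives a positive one.
\end{proof}

The weights in~(\ref{eqflows}) are those of Haglund's Tesler matrices~\cite{Hag}.

\begin{example}
{\rm
For $w=DE$, the graph is a $4$-cycle. Each of the sources $0$, $1$ sends one unit
to $2$ or $3$, and at least one of them must choose $2$. So $H_{DE}=2+q+t$. For
$w=DEE$, there are eight flows, and
\[
H_{DEE}=(q+t)^2-M+2(q+t)+4=3+3(q+t)+q^2+qt+t^2 .
\]
This is $3+3q+q^2$ at $t=0$, $7+4q+q^2$ at $t=1$, and $q^{-2}[3][2]^2$ at
$t=1/q$.
}
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Three specializations}
\label{spec}

\subsection{The steady state}

\begin{proof}[Proof of Theorem~\ref{main}\,(i)]
Let $t=0$, $Z=1+q+\dots+q^{k-1}$ and $v_k=v(Z)$, for $k\ge1$. The product of the
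$\omega(q^i/z)$ telescopes to $(1-1/z)/(1-q^k/z)$, so that
\[
K(Z;z)=[k]\sum_{n\ge1}q^{k(n-1)}z^{-n}.
\]
For a polynomial $f$, the constant term of $K(Z;z)f(z)$ is therefore
$q^{-k}[k](f(q^k)-f(0))$, and Lemma~\ref{kernel} gives
\begin{equation}
\label{t0}
Dv_k=[k]v_k,\qquad Ev_k=q^{-k}[k](v_{k+1}-v_k),\qquad Av_k=[k]v_{k+1}.
\end{equation}
Using $[k+1]-q[k]=1$ and $[k+1]-[k]=q^k$, we find
\begin{align*}
(DE-qED)v_k&=q^{-k}[k]\big(v_{k+1}-(1-q^k)v_k\big)=(D+E)v_k,\\
(DA-qAD)v_k&=[k]\big([k+1]-q[k]\big)v_{k+1}=Av_k,\\
(AE-qEA)v_k&=q^{-k}[k]\big([k+1]-[k]\big)v_{k+1}=Av_k.
\end{align*}
Thus~(\ref{ansatz}) holds on the span of the $v_k$, which is stable and contains
$V=v_1$. The resulting measure is nonzero for each number $r$ of light particles,
since $H_{A^rD^{N-r}}(q,0)=[r+1]!$.
\end{proof}

For a composition $I$ of $N+1$, let $E(I)$ be the state having $E$ at the
positions of $\Des(I)$ and $D$ elsewhere. Define $A(I)$ in the same way, with $A$
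in place of $E$.

\begin{corollary}
\label{genocchi}
One has $H_{E(I)}(1,0)=g_I$ and $H_{A(I)}(1,0)=k_I$.
\end{corollary}

\begin{proof}
Let $I=(i_1,\dots,i_r)$. From~(\ref{t0}) and $\<W|v_k\>=[k]$, we get
\[
H_{A(I)}(q,0)=[r]!\,\prod_{j=1}^r[r+1-j]^{i_j-1}.
\]
Build a packed word with W-composition $I$ from right to left, and suppose that
$k$ distinct letters have been placed. There are $k+1$ choices for the rank of a
new letter, and $k$ choices for a repeated one. So $k_I=H_{A(I)}(1,0)$.

At $(q,t)=(1,0)$, the first relation of~(\ref{ansatz}) reads $A=D+E$. Hence the
numbers $H_{E(I)}(1,0)$ satisfy the triangular system~(\ref{gk}).
\end{proof}

\subsection{The Tutte polynomial}

The following decomposition is a variant of the classical one for the complete
graph~\cite{GW}.

\begin{proof}[Proof of Theorem~\ref{main}\,(ii)]
At $t=1$, only the flows with $s(f)=N+1$ remain in~(\ref{eqflows}). In such a
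flow, each $i\le N$ sends everything to a single target $p(i)>i$. The map $p$ is
the parent map of a tree rooted at $N+1$, and $f_{i,p(i)}$ is the number $n_i(p)$
of sources in the subtree of $i$. Since $[0]=0$, we may sum over all such maps:
\begin{equation}
\label{t1}
H_w(q,1)=\sum_p\prod_{i=0}^N[n_i(p)].
\end{equation}

On the other hand, $T_{G_w}(1,q)=\sum_F(q-1)^{|F|-N-1}$, where $F$ runs over the
edge sets of the connected spanning subgraphs. Given $F$, let $C_i$ be the
component of $i$ in the restriction of $F$ to $[0,i]$. For $i\le N$, let $p(i)$
be the smallest $j>i$ joined to $C_i$ by an edge of $F$. It exists, and it is a
target. The components of the restriction to $[0,j-1]$ are the $C_i$ with
$i<j\le p(i)$, so that
\[
C_j=\{j\}\cup\bigcup_{p(i)=j}C_i .
\]
Thus $C_i$ is the subtree of $i$ for $p$. The set $F$ consists, for each $i\le N$,
of the edges joining $p(i)$ to a nonempty set of sources of $C_i$. Conversely, any
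choice of such nonempty sets gives a connected subgraph with map $p$. The
subgraphs with a given $p$ therefore contribute
$\prod_i(q^{n_i(p)}-1)/(q-1)$, in agreement with~(\ref{t1}).
\end{proof}

\subsection{A product formula}

\begin{proof}[Proof of Theorem~\ref{main}\,(iii)]
Let $q=\rho^2$ and $t=\rho^{-2}$. Let $Y_k$ be the alphabet
$\rho^{1-k}+\rho^{3-k}+\dots+\rho^{k-1}$, whose sum is
$\{k\}=q^{-(k-1)/2}[k]$, and set $\zeta=\rho^{k+1}$. The product telescopes
again:
\[
\prod_{y\in Y_k}\omega(y/z)
=\frac{(1-\rho^{k-1}/z)(1-\rho^{1-k}/z)}{(1-\zeta/z)(1-\zeta^{-1}/z)}.
\]
As $M=-(\rho-\rho^{-1})^2$, we obtain, for a polynomial $f$,
\[
K(Y_k;z)=\frac{\{k\}\,z^{-1}}{(1-\zeta/z)(1-\zeta^{-1}/z)},\qquad
[z^0]\,K(Y_k;z)f(z)=\{k\}\,\frac{f(\zeta)-f(\zeta^{-1})}{\zeta-\zeta^{-1}}.
\]
Now $Y_k+\zeta^{\pm1}=\rho^{\pm1}Y_{k+1}$. In terms of
$v_{n,k}=e_n[XY_k]/\{k\}$, the homogeneous components of Lemma~\ref{kernel} are
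thus
\begin{equation}
\label{tq}
\begin{split}
Dv_{n,k}&=\{k\}\,v_{n-1,k},\qquad Ev_{n,k}=\{n\}\,v_{n,k+1},\\
Av_{n,k}&=\{n+k\}\,v_{n-1,k+1}.
\end{split}
\end{equation}

The only component of $V$ contributing to $H_w$ is $e_m=v_{m,1}$, where $m$ is the
number of sources. When $w_i$ acts, $n$ is the number of sources in $[0,i]$ and
$k$ is the number of targets in $[i+1,N+1]$. The degree of $i$ is $k$, $n$ or
$n+k-1$ according as $w_i$ is $D$, $E$ or $A$, so the factor produced is always
$\{d_i\}$. The last vector is $v_{1,k}=e_1$.
\end{proof}

\begin{example}
{\rm
The weight of $(DE)^n$ is a symmetric $(q,t)$-analog of the Genocchi number
$g_{(2^n1)}$. At $t=1/q$, it is equal to $q^{-\binom{n+1}{2}}([n+1]!)^2$.
}
\end{example}

\begin{note}
{\rm
Comparing (ii) and (iii) at $q=1$, we see that $G_w$ has $d_1\cdots d_N$ spanning
trees. This contains Cayley's formula, and the formulas of Merris~\cite{Mer} for
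threshold graphs and of Ehrenborg and van Willigenburg~\cite{EvW} for Ferrers
graphs. The symmetry $H_w(1,0)=H_w(0,1)$ gives $g_I=T_{G_{E(I)}}(1,0)$, a form of
another result of~\cite{EvW}.
}
\end{note}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Walks in Young's lattice and the partition function}
\label{walks}

Constants are annihilated by $D$, $E$, $A$ and $W$. We may therefore compute $H_w$
in the space $Sym_+$ of series without constant term, replacing $V$ by $V_+=V-1$,
and $D$, $A$ by the operators $D_+$, $A_+$ which discard the constant term of the
result. On this space, define
\begin{equation}
\Theta(y)=\sum_{l\ge0}y^l\Theta_{e_l},\qquad
U\Ht_\nu=\sum_{\mu:\,\nu\to\mu}\chi_{\mu\nu}(1-\chi_{\mu\nu})\,d_{\mu\nu}\Ht_\mu .
\end{equation}
Commutation relations of the following kind are studied in~\cite{DR}. We include a
short proof.

\begin{lemma}
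\label{conj}
One has $\Theta(1)e_1=V_+$, and
\begin{equation}
D_+\Theta(y)=\Theta(y)(D_++yE),\qquad E\,\Theta(y)=\Theta(y)(E+yU).
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the multiplication by $\sum_ly^le_l[X/M]$, so that
$\Theta(y)=\Pi P\Pi^{-1}$. The substitution $X\mapsto X+M/z$ multiplies this series
by $1+y/z$. Hence, on $Sym$,
\[
P^{-1}\VV_kP=\VV_k+y\VV_{k+1},\qquad P^{-1}DP=D+y/M .
\]
By~(\ref{vertex}), $D\VV_0-\VV_0D=-\VV_{-1}$, that is, $A=\VV_{-1}/M$. Therefore
\begin{equation}
\label{conjP}
P^{-1}(D-A)P=D-A+yE,\qquad P^{-1}EP=E-y\VV_1/M .
\end{equation}

By~(\ref{eigen}) and~(\ref{pieri}),
$A\Ht_\mu=\sum_\nu\chi_{\mu\nu}c_{\mu\nu}\Ht_\nu$. So $D-A$ preserves $Sym_+$, where
it is equal to $\Pi^{-1}D_+\Pi$. The terms of degree one in $y$ in~(\ref{conjP})
show that $-\VV_1/M$ is the commutator of $E$ with $e_1/M$, which sends $\Ht_\nu$ to
$\sum_\mu\chi_{\mu\nu}d_{\mu\nu}\Ht_\mu$. Conjugating~(\ref{conjP}) by $\Pi$ now
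gives the two relations.

Finally, take $y=1$. By~(\ref{en}) and~(\ref{conjP}),
\[
V_+=M\,\Pi EP(1)=\Pi P(ME-\VV_1)(1)=\Pi Pe_1=\Theta(1)e_1 .\qedhere
\]
\end{proof}

\subsection{The particle--hole symmetry}

\begin{proof}[Proof of Theorem~\ref{main}\,(iv)]
Let $\widehat w$ be the operator obtained from $w$ by the substitution
\begin{equation}
\widehat D=D_++E,\qquad\widehat E=E+U,\qquad
\widehat A=\widehat D\widehat E-\widehat E\widehat D .
\end{equation}
Since $\<W|\Theta(y)=\<W|$, Lemma~\ref{conj} gives
\begin{equation}
\label{motzkin}
H_w=\<W|\widehat w|e_1\>.
\end{equation}

Consider the symmetric bilinear form for which the $\Ht_\mu$, $\mu\neq\emptyset$,
are orthogonal and $(\Ht_\mu,\Ht_\mu)=\kappa_\mu/(T_\mu\Pi_\mu)$. For
$\emptyset\neq\nu\to\mu$, Equation~(\ref{pieri}) gives
\[
(U\Ht_\nu,\Ht_\mu)=\frac{d_{\mu\nu}\kappa_\mu}{T_\nu\Pi_\nu}
=\frac{c_{\mu\nu}\kappa_\nu}{T_\nu\Pi_\nu}=(\Ht_\nu,D_+\Ht_\mu).
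\]
So $U$ is the adjoint of $D_+$, and $E$ is self-adjoint. It follows that
$\widehat E$ is the adjoint of $\widehat D$, and that $\widehat A$ is self-adjoint.
The operators attached to $w$ and $\overline w$ are thus adjoint to each other, and
$H_w=(e_1,\widehat we_1)/(e_1,e_1)$ by~(\ref{motzkin}).
\end{proof}

\begin{note}
{\rm
When $w$ has no $A$, Equation~(\ref{motzkin}) is a sum over closed walks on nonempty
partitions, in which a letter $E$ adds at most one cell and a letter $D$ removes at
most one. These walks replace the Motzkin paths of the usual theory. When $w$ has no
$E$, part (iv) says that the functions of~\cite{LMM} with unit netflows coincide with
the functions of~\cite{Wil} with hook sums in $\{0,1\}$.
}
\end{note}

\subsection{The partition function}

Let
\begin{equation}
{\mathcal Z}_N(q,t)=\<W|(xD+yE+uA)^N|V\>.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}\,(v)]
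Let $\Gamma=\sum_ru^r\Delta'_{e_r}$. It commutes with $E$, and its eigenvalues on
$\Ht_\mu$ and $\Ht_\nu$ have ratio $1+u\chi_{\mu\nu}$ when
$\emptyset\neq\nu\to\mu$. Hence $D_+\Gamma=\Gamma(D_++uA_+)$, and by
Lemma~\ref{conj},
\[
D_+\Theta(y)\Gamma=\Theta(y)\Gamma\,(D_++yE+uA_+).
\]
At $x=1$, this gives ${\mathcal Z}_N=\<W|D_+^N\Theta(y)\Gamma|V_+\>$. The linear
form $\<W|D_+^N$ is the Hall scalar product with $p_1^{N+1}$. For $N=k+l+r$, the
coefficient of $y^lu^r$ is therefore
$\<\Theta_{e_l}\Delta'_{e_r}e_{k+r+1},p_1^{N+1}\>$, and we conclude
by~(\ref{div}).
\end{proof}

In particular, $H_{A^N}$ is the Hilbert series of the diagonal harmonics of
$\SG_{N+1}$, by Haiman's theorem~\cite{Hai}. The functions appearing in (v) are
the subject of the Theta conjecture, recently proved in~\cite{BGLQZ}. Our
decomposition into states yields their generating series in two cases.

\begin{corollary}
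With $n=k+l+r$, one has
\begin{multline}
(q-1)\log\sum_{k,l,r\ge0}q^{\binom r2}\frac{[n]!}{[k]![l]![r]!}\,
\frac{x^ky^lu^r\,s^n}{(q-1)^n\,n!}\\
=(x+y+u)s+(x+u)(y+u)\sum_{N\ge0}{\mathcal Z}_N(q,1)\frac{s^{N+2}}{(N+2)!}.
\end{multline}
\end{corollary}

\begin{proof}
To any word of length $n$, attach a graph by the rule defining $G_w$, but without
adding the two extreme letters. Its edges are the pairs of letters $A$ and the
inversions for the order $D>A>E$. So the $q$-multinomial term counts the words of a
given content together with a set $F$ of edges, with weight $(q-1)^{|F|}$. The graph
induced on a set of positions is the graph of the corresponding subword, so that the
logarithm selects the connected $F$.

For $n\ge2$, connectedness forces the first letter to be $D$ or $A$ and the last one
to be $E$ or $A$. These choices do not affect the graph, which is $G_w$ for the word
$w$ lying between them. It remains to apply Theorem~\ref{main}\,(ii).
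\end{proof}

\begin{corollary}
\label{cayley}
The series $\Phi=\sum_{N\ge0}{\mathcal Z}_N(1,1)\,s^{N+1}/(N+1)!$ is determined by
\begin{equation}
\label{eqcayley}
\frac{(1+(x+u)\Phi)(1+(y+u)\Phi)}{1+u\Phi}
=\exp\Big(s\big(x+y+u+(x+u)(y+u)\Phi\big)\Big).
\end{equation}
\end{corollary}

\begin{proof}
We may assume that $x$, $y$, $u$ are positive real numbers. Represent $v_{n,k}$ by
the monomial $a^nb^k$. By~(\ref{tq}) at $q=1$, the operator $xD+yE+uA$ is represented
by the derivation
\[
{\mathcal L}=b(ya+u)\frac{\partial}{\partial a}
+\frac{b(x+ub)}{a}\frac{\partial}{\partial b},
\]
which never increases the exponent of $a$. Let $f_N(a)$ be the value at $b=1$ of
${\mathcal L}^N(ab/(1-a))$. Then ${\mathcal Z}_N(1,1)$ is the residue of
$f_N(a)/a^2$ at $0$. The rational function $f_N$ has poles only at $0$ and $1$, and
is bounded at infinity. So ${\mathcal Z}_N(1,1)$ is also minus the residue at $1$.

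Let $\alpha(s,a)$, $\beta(s,a)$ be the flow of the vector field $\mathcal L$ starting
from $(a,1)$. For small $s$, the series $\sum_Nf_Ns^N/N!$ converges to
$\alpha\beta/(1-\alpha)$, uniformly on a small circle around $a=1$. Inside this
circle, $1-\alpha$ has a single simple zero $a_s$. Differentiating
$\alpha(s,a_s)=1$ gives $(y+u)\beta+a_s'\,\partial_a\alpha=0$. Hence
\[
\Phi'(s)=\frac{\beta}{a_s^2\,\partial_a\alpha}=-\frac{a_s'}{(y+u)\,a_s^2},
\qquad\text{so that}\qquad\frac1{a_s}=1+(y+u)\Phi .
\]

The function $c=x/a+yb+ub/a$ satisfies ${\mathcal L}c=0$ and ${\mathcal L}a=ca-x$.
Therefore $c\alpha-x=(ca-x)e^{cs}$. On the trajectory starting from $(a_s,1)$, this
reads
\[
c-x=(ya_s+u)\,e^{cs},\qquad c=x+y+u+(x+u)(y+u)\Phi .
\]
Substituting the value of $a_s$, we obtain~(\ref{eqcayley}). This equation expresses
$s$ as a series $\Phi+O(\Phi^2)$, and so determines $\Phi$.
\end{proof}

\begin{example}
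{\rm
For $x=y=0$ and $u=1$, this is Cayley's equation $1+\Phi=e^{s(1+\Phi)}$. For
$x=y=u=1$, we get
\[
\frac{(1+2\Phi)^2}{1+\Phi}=e^{s(3+4\Phi)},\qquad
\Phi=s+5\frac{s^2}{2!}+45\frac{s^3}{3!}+597\frac{s^4}{4!}+\cdots
\]
The coefficient of $s^n/n!$ is the dimension of the $\SG_n$-module with
characteristic $\sum_{k+l<n}\Theta_{e_l}\Theta_{e_k}\nabla e_{n-k-l}$ at $q=t=1$,
which is conjectured in~\cite{DIV} to be the coinvariant ring mentioned in the
introduction.
}
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tables}

An initial $E$ or a final $D$ can be deleted without changing the weight. Below,
$s_\lambda$ stands for the Schur function $s_\lambda(q,t)$. The last column is the
number of spanning trees of $G_w$.

\subsection{One species}

Here $w=E(I)$, and the fourth column is $g_I$.
{\small
\begin{equation*}
\begin{array}{|c|c|l|c|c|}
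\hline
w & I & \hfil H_w & (1,0) & (1,1)\\
\hline\hline
DE & 21 & 2+s_1 & 3 & 4\\
DDE,\ DEE & 31,\ 211 & 3+3s_1+s_2 & 7 & 12\\
DDDE,\ DEEE & 41,\ 2111 & 4+6s_1+4s_2+s_3 & 15 & 32\\
DEDE & 221 & 5+7s_1+4s_2+s_{11}+s_3 & 17 & 36\\
DDEE & 311 & 6+11s_1+9s_2+3s_{11}+4s_3+s_{21}+s_4 & 31 & 81\\
\hline
\end{array}
\end{equation*}
}

\subsection{Two species}

Here are some states with light particles.
{\small
\begin{equation*}
\begin{array}{|c|l|c|c|}
\hline
w & \hfil H_w & (1,0) & (1,1)\\
\hline\hline
A & 1+s_1 & 2 & 3\\
DA,\ AE & 1+2s_1+s_2 & 4 & 8\\
AA & 1+2s_1+2s_2+s_{11}+s_3 & 6 & 16\\
DDA,\ AEE & 1+3s_1+3s_2+s_3 & 8 & 20\\
ADE,\ DEA & 2+4s_1+3s_2+s_{11}+s_3 & 10 & 24\\
DAE & 1+4s_1+5s_2+2s_{11}+3s_3+s_{21}+s_4 & 14 & 45\\
\hline
\end{array}
\end{equation*}
}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
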